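\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cond}{cond}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Extreme values of cubic $L$-functions]{A Short Proof of the Distribution of Extreme Values of Cubic $L$-functions at $s=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darbar, David, Lal\'in and Lumley determined how often $|L(1,\chi)|$ is very large or very small when $\chi$ runs over the primitive cubic Dirichlet characters. We give a short proof of their theorem, with a longer range and a smaller error term. Each Euler factor is a cubic polynomial in $\chi(p)$, and this allows the real moments of a short Euler product to be computed from a crude character sum estimate. Three of these moments determine either tail. The same argument gives their results for the random model and under GRH.
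\end{abstract}

\maketitle

\section{Introduction}

This paper is about the frequency of large and small values of $|L(1,\chi)|$ for cubic characters $\chi$. Let $\cF_3$ be the set of primitive Dirichlet characters of order $3$ whose conductor is prime to $3$, and let $\cF_3(X)$ consist of those with conductor at most $X$. We write $\PP_X$ and $\E_X$ for probability and expectation under the uniform measure on $\cF_3(X)$. As usual, $\gamma$ is Euler's constant, $\log_j$ is the $j$th iterate of the logarithm, and $\omega=e^{2\pi i/3}$.

For quadratic characters, the study of extreme values began with Littlewood \cite{Lit} and Chowla \cite{Cho}. Montgomery and Vaughan \cite{MV} conjectured that both tails of the distribution decay doubly exponentially, and Granville and Soundararajan \cite{GS} obtained precise estimates for them by comparison with a random Euler product. The cubic family was treated by Darbar, David, Lal\'in and Lumley \cite{DDLL}, who found that the two tails
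\[
\phi_X(\tau):=\PP_X\big(|L(1,\chi)|>e^\gamma\tau\big),\qquad
\psi_X(\tau):=\PP_X\bigg(|L(1,\chi)|<\Big(\frac{\zeta(3)}{e^\gamma}\Big)^{1/2}\frac1\tau\bigg)
\]
decay at different rates. Their formulas involve the constants
\[
C_{\max}=\int_0^\infty\Big(\frac{e^{3t}-1}{e^{3t}+2}-\one_{t\ge1}\Big)\frac{dt}t\approx0.987,\qquad
C_{\min}=\int_0^\infty\Big(\frac{2e^{3t}-2}{2e^{3t}+1}-\one_{t\ge1}\Big)\frac{dt}t\approx1.405 .
\]
Our main purpose is to give a short proof of the following result.

\begin{thm}\label{thm:main}
Let $X$ be large. Uniformly for $1\le\tau\le\log_2X-\log_3X-15$,
\begin{equation}\label{eq:phi}
\phi_X(\tau)=\exp\bigg(-\frac{2e^{\tau-C_{\max}}}{\tau}\big(1+O(\tau^{-1})\big)\bigg),
\end{equation}
and uniformly for $1\le\tau\le\sqrt{\log_2X-\log_3X-15}$,
\begin{equation}\label{eq:psi}
\psi_X(\tau)=\exp\bigg(-\frac{e^{\tau^2-C_{\min}}}{\tau^2}\big(1+O(\tau^{-2})\big)\bigg).
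\end{equation}
\end{thm}

This contains the main theorem of \cite{DDLL} (Theorem 1.3 there), which has $\log_4X+2$ in place of $15$ and the error term $O(\tau^{-1/2})$ in both formulas.

The proof uses the random model of \cite{DDLL}. Let $\delta_p=2/(p+2)$ if $p\equiv1\pmod3$, and let $\delta_p=0$ for all other primes. Let the $\X(p)$ be independent, equal to $0$ with probability $\delta_p$, and equal to each of $1,\omega,\omega^2$ with probability $(1-\delta_p)/3>1/4$. Extend $\X$ to a completely multiplicative function. The product $L(1,\X)=\prod_p(1-\X(p)/p)^{-1}$ converges almost surely, since the $\X(p)/p$ have mean zero and summable variances. Its tails, found in \cite[Theorem 1.2]{DDLL}, come out of the proof as well.

\begin{thm}\label{thm:model}
If $L(1,\chi)$ is replaced by $L(1,\X)$ in the definitions of the two tails, then \eqref{eq:phi} and \eqref{eq:psi} hold for all $\tau\ge1$.
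\end{thm}

With two more lemmas we obtain a statement which contains \cite[Theorem 1.4]{DDLL}.

\begin{thm}\label{thm:GRH}
Assume GRH for the Hecke $L$-functions of $\Q(\omega)$. Let $X$ be large, let $A\ge e^{10}$, and put $U=\log_2X+\log_3X-\log_2A-32$. With $O(A^{-1})$ added to the error terms, \eqref{eq:phi} holds uniformly for $1\le\tau\le U$, and \eqref{eq:psi} holds uniformly for $\tau\ge1$ with $\tau^2\le U$.
\end{thm}

\subsection{Comparison with earlier proofs}

To our knowledge, the only previous proof for cubic characters is that of \cite{DDLL}. It expands the complex powers of $|L(1,\chi)|$ as smoothed double series in generalized divisor functions. To average these series, it uses a zero density theorem, a subconvexity bound, and a P\'olya--Vinogradov inequality for number fields. The random model is then studied separately by the saddle point method.

None of these tools is needed here. The inputs for Theorem \ref{thm:main} are cubic reciprocity, the prime number theorem, the Siegel--Walfisz theorem and the classical large sieve. The proof contains no contour integral and treats the two tails together.

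The main saving is in the moments. As $\chi(p)$ takes only four values, any function of it is a cubic polynomial in $\chi(p)$, and a moment of a short Euler product is a finite combination of averages of $\chi(n)$. Such expansions occur in \cite[\S6]{GS}, in \cite[\S6]{DDLL}, and in recent work of Dong and Wang \cite[\S2]{DW} on quadratic characters. In those papers they are combined with strong character sum bounds, which come from GRH or from the theorem of Graham and Ringrose. Our observation is that the crudest power saving is enough for Theorem \ref{thm:main}, once it is interpolated with the trivial bound as in Rankin's trick. The total error is then bounded by a single Euler product.

The other steps adapt known ideas. Approximation by short Euler products for almost all characters goes back to Elliott \cite{Ell}; see also \cite{MV} and \cite[Proposition 2.2]{GS}. We prove the weak form that we need. The recovery of a tail from neighbouring real moments is a version of Cram\'er's method, used for this kind of problem in \cite{GS06}, \cite{GL} and \cite{DDLL}. Our version is closest to \cite[\S\S3--4]{DW}, where three moments are used and the logarithm of the moment is found by integrating its derivative. Unlike \cite{DW}, we need no second derivative.

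\subsection{Organization of the paper}

Section \ref{sec:average} compares the average of $\chi(n)$ with that of $\X(n)$. In Section \ref{sec:moments} we compute the moments of a short Euler product and show that this product usually approximates $L(1,\chi)$. Theorems \ref{thm:main} and \ref{thm:model} are proved in Section \ref{sec:model}. Section \ref{sec:GRH} is needed only for Theorem \ref{thm:GRH}. All implied constants are absolute.

\section{Averages over the cubic family}\label{sec:average}

For $n\ge1$, put $\Delta(n):=\E_X\chi(n)-\E\X(n)$. Note that $\E\X(n)=\prod_{p\mid n}(1-\delta_p)$ if $n$ is a cube, and $\E\X(n)=0$ otherwise.

\begin{lem}\label{lem:average}
For large $X$ and all $n\ge1$, we have $\Delta(n)\ll n^2X^{-1/4}$.
\end{lem}

\begin{proof}
Let $\alpha$ run over the elements of $\Z[\omega]$ congruent to $1$ modulo $3$. These generate each ideal prime to $3$ exactly once. It is a classical consequence of cubic reciprocity and its supplements that $\xi_n(\alpha):=(\frac n\alpha)_3$ is a ray class character modulo $9n$, and it is principal only when $n$ is a cube (see \cite[Chapter 9]{IR} and \cite[\S2]{BY}). Counting the lattice points in each of the $9n^2$ classes of $\alpha$ modulo $9n$, with error $O(\sqrt x)$ per class, gives
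\begin{equation}\label{eq:lattice}
\sum_{|\alpha|^2\le x}\xi_n(\alpha)=\rho_nx+O(n^2x^{3/4})
\end{equation}
for $x\ge1$. Here $\rho_1>0$, $|\rho_n|\le\rho_1$, and $\rho_n=0$ unless $n$ is a cube. For $0<x<1$, \eqref{eq:lattice} is trivial.

Each member of $\cF_3$ is uniquely a product of cubic characters to distinct prime moduli $p\equiv1\pmod3$. If $p=\pi\bar\pi$ with $\pi\equiv1\pmod 3$, the two cubic characters modulo $p$ are $(\frac\cdot\pi)_3$ and $(\frac\cdot{\bar\pi})_3$. Hence, for $\re s>1$,
\begin{equation}\label{eq:Dn}
D_n(s):=1+\sum_{\chi\in\cF_3}\frac{\chi(n)}{\cond(\chi)^s}
=\prod_{p\equiv1\,(3)}\Big(1+\frac{\xi_n(\pi)+\xi_n(\bar\pi)}{p^s}\Big)=L(s,\xi_n)H_n(s),
\end{equation}
where $L(s,\xi_n)=\sum_\alpha\xi_n(\alpha)|\alpha|^{-2s}$. The Euler factors of $H_n(s)=\sum_d\beta_n(d)d^{-s}$ are polynomials in $p^{-s}$ of degree at most $3$, with bounded coefficients and no linear term. Thus $\sum_d|\beta_n(d)|d^{-3/4}\ll1$ uniformly in $n$. Multiplying \eqref{eq:lattice} at $x=X/d$ by $\beta_n(d)$ and summing over all $d\ge1$, we get
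\[
\sum_{\chi\in\cF_3(X)}\chi(n)=\kappa_nX+O(n^2X^{3/4}),\qquad
\kappa_n:=\rho_nH_n(1)=\lim_{s\to1^+}(s-1)D_n(s).
\]
We have $\kappa_1>0$, because $H_1(1)$ is an absolutely convergent product of positive factors. If $n$ is not a cube, then $\kappa_n=0$. If $n$ is a cube, then $D_n(s)$ is $D_1(s)$ with the factors $1+2p^{-s}$ for $p\mid n$ removed. In both cases $\kappa_n=\kappa_1\E\X(n)$, and we conclude by dividing by the case $n=1$.
\end{proof}

\begin{rem}
If conductors divisible by $3$ are admitted, $D_n(s)$ gains the factor $1+2\re\chi_9(n)\,9^{-s}$, where $\chi_9$ is a cubic character modulo $9$. All our proofs then hold with $\delta_3=2/11$.
\end{rem}

\section{Moments of the short Euler product}\label{sec:moments}

To treat both tails at once, we set
\[
(a,b,C,T)=\begin{cases}
(1,\ \gamma,\ C_{\max}-\log2,\ \tau)&\text{for large values},\\
(-2,\ \gamma-\log\zeta(3),\ C_{\min},\ \tau^2)&\text{for small values},
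\end{cases}
\]
and $Z(\chi):=a\log|L(1,\chi)|-b$. In both cases $C>0$, and \eqref{eq:phi} and \eqref{eq:psi} become
\begin{equation}\label{eq:goal}
-\log\PP_X(Z>\log T)=\frac{e^{T-C}}T\big(1+O(T^{-1})\big).
\end{equation}
For $w\in\Omega:=\{0,1,\omega,\omega^2\}$, let $g_p(w):=-a\log|1-w/p|$, so that
\begin{equation}\label{eq:gp}
g_p(w)=\frac{a\re w}p+O(p^{-2}),\qquad |g_p(w)|\le\frac3p .
\end{equation}
For a completely multiplicative function $f$ with values in $\Omega$, define
\[
Z_y(f):=\sum_{p\le y}g_p(f(p))-b,\qquad K_y(r):=\log\E\, e^{rZ_y(\X)} .
\]
This section is devoted to the following two statements.

\begin{prop}\label{prop:moments}
Let $y=(\log X)^{10}$ and $R=e^{-14}\log X/\log_2X$. As $X\to\infty$, we have $\E_Xe^{rZ_y(\chi)}=(1+o(1))e^{K_y(r)}$ uniformly for $0\le r\le R$.
\end{prop}

\begin{prop}\label{prop:short}
Let $y=(\log X)^{10}$. Outside a set of $\PP_X$-measure $O(X^{-1/3})$, we have $Z(\chi)=Z_y(\chi)+O((\log_2X)^{-2})$.
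\end{prop}

The first rests on a finite expansion.

\begin{lem}\label{lem:expansion}
Let $r\ge0$ and $y\ge2$. There are numbers $c(n)$, supported on the divisors of $\prod_{p\le y}p^3$, such that
\[
\frac{\E_Xe^{rZ_y(\chi)}}{e^{K_y(r)}}=1+\sum_nc(n)\Delta(n),\qquad
\sum_n|c(n)|\,n^{1/\log y}\le\exp\Big(e^8\sum_{p\le y}\min(1,r/p)\Big).
\]
\end{lem}

\begin{proof}
Put $F_p(w)=e^{rg_p(w)}/\E\,e^{rg_p(\X(p))}$. The maximum of $g_p$ on $\Omega$ is attained at a cube root of unity, which has probability greater than $1/4$, so $F_p\le4$. Also $|\log F_p|\le6r/p$ by \eqref{eq:gp}. These two bounds give $|F_p-1|\le24\min(1,r/p)$.

Any function $Q$ on $\Omega$ satisfies
\[
Q(w)=Q(0)(1-w^3)+\sum_{j=1}^3\Big(\frac13\sum_{\epsilon^3=1}Q(\epsilon)\epsilon^{-j}\Big)w^j,
\]
and the absolute values of the coefficients of this polynomial add up to at most $5\max|Q|$. Taking $Q=F_p-1$, we can write, for $p\le y$,
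\[
F_p(w)=\sum_{j=0}^3c_{p,j}w^j,\qquad \sum_{j=0}^3|c_{p,j}|\,p^{j/\log y}\le1+120e^3\min(1,r/p).
\]
Multiplying out gives $e^{rZ_y(f)-K_y(r)}=\prod_{p\le y}F_p(f(p))=\sum_nc(n)f(n)$, where the $c(n)$ do not depend on $f$ and obey the stated bound. For $f=\X$ the left side has mean $1$. Subtracting this from the mean over $f=\chi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Lemma \ref{lem:average} and the trivial bound $|\Delta(n)|\le2$ give
\[
\Delta(n)\ll\min(1,n^2X^{-1/4})\le\big(n^2X^{-1/4}\big)^{1/(2\log y)}=n^{1/\log y}\exp\Big(-\frac{\log X}{80\log_2X}\Big).
\]
Since $\sum_{R<p\le y}1/p=\log10+o(1)$, we have $\sum_{p\le y}\min(1,r/p)\le4R$. By Lemma \ref{lem:expansion}, the relative error in the proposition is
\[
\ll\exp\Big(\Big(4e^{-6}-\frac1{80}\Big)\frac{\log X}{\log_2X}\Big),
\]
which tends to zero because $4e^{-6}<1/100$.
\end{proof}

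For Proposition \ref{prop:short} we recall two classical theorems. By the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK}, $\sum_{p\le x}\chi(p)\ll x(\log x)^{-3}$ for primitive non-principal $\chi$ of conductor at most $(\log x)^{20}$. By the large sieve \cite[Theorem 7.13]{IK}, for any complex numbers $u_n$,
\begin{equation}\label{eq:LS}
\sum_{\substack{\chi\text{ primitive}\\ \cond(\chi)\le X}}\Big|\sum_{n\le M}u_n\chi(n)\Big|^2\le(X^2+M)\sum_{n\le M}|u_n|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:short}]
For $N=2^jy$ with $j\ge0$, let $S_N=\sum_{N<p\le2N}\chi(p)/p$. The Euler product for $L(1,\chi)$ converges \cite[Theorem 4.11]{MVbook}, so \eqref{eq:gp} gives $Z-Z_y\ll y^{-1}+\sum_N|S_N|$. As $\sum_N(\log N)^{-3}\ll(\log y)^{-2}$ and $|\cF_3(X)|\gg X$, it is enough to show that all but $O(X^{2/3})$ characters satisfy $S_N\ll(\log N)^{-3}$ for every $N$.

If $\log N\ge X^{1/20}$, this bound holds for all $\chi\in\cF_3(X)$, by the Siegel--Walfisz theorem and partial summation. For each of the $O(X^{1/20})$ other values of $N$, let $k$ be the least integer with $N^k\ge X^2$. Then $k\le\log X\le N^{1/10}$. Write $S_N^k=\sum_{n\le(2N)^k}u_n\chi(n)$. An integer is an ordered product of $k$ primes in at most $k!$ ways, so
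\[
\sum_n|u_n|^2\le k!\Big(\sum_{N<p\le2N}p^{-2}\Big)^k\le(k/N)^k,
\]
and \eqref{eq:LS} yields $\sum_\chi|S_N|^{2k}\le2(2k)^k$. Hence $|S_N|>(\log N)^{-3}$ for at most $2\lambda^k$ characters, where $\lambda=2k(\log N)^6$. For large $X$ we have $\lambda\le\min(X^{1/3},N^{1/8})$, so $\lambda^k\le X^{1/3}N^{(k-1)/8}\le X^{7/12}$. Summing over $N$ leaves $O(X^{2/3})$ exceptions.
\end{proof}

\section{Working with the random model}\label{sec:model}

We now show that any random variable whose moments are close to those of the model has the required tail.

\begin{prop}\label{prop:tail}
There is an absolute constant $T_0$ with the following property. Let $R\ge3$ and $y\ge R^2$, and let $W$ be a real random variable such that
\begin{equation}\label{eq:hyp}
\tfrac12e^{K_y(r)}\le\E\,e^{rW}\le2e^{K_y(r)}\qquad(0\le r\le R).
\end{equation}
Then, for $T_0\le T\le\log R$,
\[
-\log\PP(W>\log T)=\frac{e^{T-C}}T\big(1+O(T^{-1})\big).
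\]
\end{prop}

\subsection{A sum over primes}

Only one sum has to be evaluated. We split it at the same points as in \cite{DL} and \cite{DDLL}.

\begin{lem}\label{lem:K}
For $r\ge3$ and $y\ge r^2$,
\begin{align}
K_y'(r)&=\log_2r+\frac C{\log r}+O\Big(\frac1{\log^2r}\Big),\label{eq:Kprime}\\
rK_y'(r)-K_y(r)&=\frac r{\log r}+O\Big(\frac r{\log^2r}\Big).\label{eq:rate}
\end{align}
\end{lem}

\begin{proof}
Let $Y=a\re\epsilon$, where $\epsilon$ is a uniformly chosen cube root of unity, and put
\[
h(t)=\frac{\E(Ye^{tY})}{\E(e^{tY})},\qquad h_0(t)=h(t)-\one_{t\ge1}.
\]
For $a=-2$ we have $h(t)=(2e^{3t}-2)/(2e^{3t}+1)$, and for $a=1$ we have $h(2t)=(e^{3t}-1)/(e^{3t}+2)$. In both cases $h_0$ has bounded variation on $(0,\infty)$, it satisfies $h_0(t)\ll\min(t,1/t)$, and $\int_0^\infty h_0(t)\,dt/t=C$. (For $a=1$, the change of variable accounts for the term $-\log2$ in $C$.)

Writing $g_p$ for $g_p(\X(p))$, we have $K_y'(r)=\sum_{p\le y}\mu_p-b$, where $\mu_p=\E(g_pe^{rg_p})/\E(e^{rg_p})$. The largest value of $g_p$ is
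\[
m_p=-\log(1-p^{-1})\quad(a=1),\qquad m_p=\log\frac{1-p^{-3}}{1-p^{-1}}\quad(a=-2).
\]
It is at least $1/p$ and has probability greater than $1/4$, while the other values are at most $0$. Therefore $\mu_p-m_p\ll e^{-r/p}/p\le1/r$. We use this for $p\le r^{2/3}$. For $p>r^{2/3}$, \eqref{eq:gp} gives $e^{rg_p(w)}=e^{(r/p)a\re w}(1+O(r/p^2))$. Since $\delta_p\ll1/p$ and $\E(e^{tY})\ge1$, it follows that $\mu_p=h(r/p)/p+O(p^{-2}+rp^{-3})$. Summing, and using $m_p=1/p+O(p^{-2})$ and $h(t)\ll t$, we obtain
\[
K_y'(r)=\Big(\sum_{p\le r}m_p-b\Big)+\sum_{r^{2/3}<p\le r^{4/3}}\frac{h_0(r/p)}p+O(r^{-1/3}).
\]
By the prime number theorem, Mertens' formula holds in the form $-\sum_{p\le x}\log(1-1/p)=\log_2x+\gamma+O(\log^{-2}x)$. Thus the bracket is $\log_2r+O(\log^{-2}r)$. By partial summation, the second sum is
\[
\int_{r^{-1/3}}^{r^{1/3}}\frac{h_0(t)\,dt}{t\log(r/t)}+O\Big(\frac1{\log^2r}\Big)=\frac C{\log r}+O\Big(\frac1{\log^2r}\Big),
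\]
because $1/\log(r/t)=1/\log r+O(|\log t|/\log^2r)$ in this range. This proves \eqref{eq:Kprime}.

Finally, $K_y(3)\ll1$ by \eqref{eq:gp}. Integrating \eqref{eq:Kprime} from $3$ to $r$ gives $K_y(r)=r\log_2r+(C-1)r/\log r+O(r/\log^2r)$, and \eqref{eq:rate} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}

Write $K=K_y$. Let $B\ge1$ be a constant to be fixed, let $T$ be large in terms of $B$, and put
\[
r=e^{T-C+B/T},\qquad \nu=T^3,\qquad u=\log T,\qquad v=u+2BT^{-2}.
\]
If $|s-r|\le\nu$, then $3\le s\le e^T\le R$, and \eqref{eq:Kprime} gives
\[
K'(s)=\log(\log s+C)+O(T^{-2})=u+(B+O(1))T^{-2},
\]
with implied constants independent of $B$. We fix $B$ so large that $u+T^{-2}\le K'(s)\le v-T^{-2}$ for these $s$. Then
\begin{equation}\label{eq:neighbours}
K(r-\nu)+\nu u\le K(r)-T,\qquad K(r+\nu)-\nu v\le K(r)-T.
\end{equation}
Now we use the pointwise inequalities
\[
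e^{r(W-v)}\big(1-e^{\nu(u-W)}-e^{\nu(W-v)}\big)\le\one_{W>u}\le e^{r(W-u)}.
\]
The first holds because its left side is negative unless $u<W<v$, and is at most $1$ in that case. Taking expectations and applying \eqref{eq:hyp} and \eqref{eq:neighbours}, we find
\[
\big(\tfrac12-4e^{-T}\big)e^{K(r)-rv}\le\PP(W>u)\le2e^{K(r)-ru}.
\]
Both $u$ and $v$ are $K'(r)+O(T^{-2})$, so by \eqref{eq:rate},
\[
-\log\PP(W>u)=\frac r{\log r}+O\Big(\frac r{T^2}\Big)=\frac{e^{T-C}}T\big(1+O(T^{-1})\big).
\]
This is the assertion of the proposition. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:model}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $y$ and $R$ as in Proposition \ref{prop:moments}, so that $W=Z_y(\chi)$ satisfies \eqref{eq:hyp}. We must prove \eqref{eq:goal} for $1\le T\le\log R-1$. For $T\le2T_0$ it says only that $\PP_X(Z>\log T)\gg1$, which follows by monotonicity from the case $T=2T_0$. So let $T\ge2T_0$.

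By Proposition \ref{prop:short}, there are $\eta\ll(\log_2X)^{-2}$ and $\varepsilon\ll X^{-1/3}$ such that $|Z-W|\le\eta$ outside an event of probability $\varepsilon$. With $T_\pm=Te^{\pm\eta}$, this gives
\begin{equation}\label{eq:sandwich}
\PP(W>\log T_+)-\varepsilon\le\PP_X(Z>\log T)\le\PP(W>\log T_-)+\varepsilon .
\end{equation}
Since $T_\pm=T+O(1/T)$, Proposition \ref{prop:tail} shows that each of $-\log\PP(W>\log T_\pm)$ is given by the right side of \eqref{eq:goal}. The same proposition at the point $\log R$ shows that both probabilities are at least $e^{-R/\log R}\ge2\varepsilon$. So $\varepsilon$ changes their logarithms by $O(1)$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
As before we may assume that $T\ge2T_0$. Since $Z_y(\X)$ tends almost surely to $Z(\X)=a\log|L(1,\X)|-b$,
\[
\limsup_{y\to\infty}\PP\big(Z_y(\X)>\log T+T^{-2}\big)\le\PP\big(Z(\X)>\log T\big)\le\liminf_{y\to\infty}\PP\big(Z_y(\X)>\log T\big).
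\]
Proposition \ref{prop:tail}, with $W=Z_y(\X)$ and $R=\sqrt y$, estimates both sides uniformly in $y$.
\end{proof}

\section{Extending the range under GRH}\label{sec:GRH}

In this section we assume GRH for the Hecke $L$-functions of $\Q(\omega)$ and prove Theorem \ref{thm:GRH}. Put $\ell=\log_2X$. We may suppose that $A\le\ell$, since lowering $A$ to $\ell$ enlarges the range, and $1/\ell\ll1/T$ there. Let
\[
y=(\log X)^{10},\qquad z=A^4\ell\log X,\qquad R=\frac{e^{-30}\,\ell\log X}{\log A},
\]
so that $U=\log R-2$. We begin by sharpening Lemma \ref{lem:average}.

\begin{lem}\label{lem:averageGRH}
If $\log n\le(\log X)^2$, then $\Delta(n)\ll X^{-1/6}$.
\end{lem}

\begin{proof}
For a primitive ray class character $\xi$ of $\Q(\omega)$ whose conductor has norm $q$, GRH implies Littlewood's bound
\[
\log|L(s,\xi)|\ll\big(\log(q(|s|+3))\big)^{2/5}\qquad\big(\tfrac45\le\re s\le\tfrac54,\ |s-1|\ge\tfrac15\big);
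\]
see \cite[Theorem 5.19]{IK}. The Euler factors at primes dividing $3n$ contribute at most $\exp(O((\log3n)^{1/5}))$, and $H_n(s)\ll1$. Hence \eqref{eq:Dn} gives $|D_n(s)|\le X^{o(1)}$ in the part of this region where $|\im s|\le X$. The coefficients of $D_n$ are bounded by the divisor function. Applying Perron's formula at height $X$ and moving the contour to $\re s=4/5$, we obtain $\sum_{\chi\in\cF_3(X)}\chi(n)=\kappa_nX+O(X^{5/6})$. We conclude as in Lemma \ref{lem:average}.
\end{proof}

The primes between $z$ and $y$ are controlled by high moments on dyadic intervals, as in \cite{GS} and \cite[\S6]{DDLL}.

\begin{lem}\label{lem:middle}
For $f=\chi$ and for $f=\X$, the inequality $|\sum_{z<p\le y}\re f(p)/p|\le7/(A\ell)$ fails with probability $O(X^{-1/13})$.
\end{lem}

\begin{proof}
For each of the $O(\ell)$ integers $j\ge0$ with $2^jz<y$, let $\mathcal P_j$ be the set of primes $p\le y$ in $(2^jz,2^{j+1}z]$. Put $A_j=2^{j/4}A$ and $V_j=\ell\sum_{p\in\mathcal P_j}\re f(p)/p$. By the prime number theorem, $\sum_{p\in\mathcal P_j}\ell/p\le1$, and so
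\[
\sigma_j^2:=\sum_{p\in\mathcal P_j}\frac{\ell^2}{p^2}\le\frac\ell{2^jz}=\frac1{A_j^4\log X}.
\]
Let $k$ be the least integer with $A_j^{2k}\ge X^{1/12}$; then $2k\le\log X$. For $f=\X$, Hoeffding's inequality $\PP(|V_j|>t)\le2e^{-t^2/(2\sigma_j^2)}$ gives $\E V_j^{2k}\le2\,k!\,(2\sigma_j^2)^k\le2A_j^{-4k}$.

Since $2\re f(p)=f(p)+f(p^2)$, the power $V_j^{2k}$ is a combination of values $f(n)$ with $n\le y^{4k}$, whose coefficients are non-negative and have sum at most $1$. By Lemma \ref{lem:averageGRH}, its means for $f=\chi$ and $f=\X$ differ by $O(X^{-1/6})$. In both cases Markov's inequality yields
\[
\PP(|V_j|>1/A_j)\ll A_j^{-2k}+A_j^{2k}X^{-1/6}\ll A_j^2X^{-1/12}.
\]
We sum over $j$, noting that $A_j\le y$ and $\sum_j1/A_j<7/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GRH}]
For $0\le r\le R$, the prime number theorem and $\log A\ge10$ give
\[
\sum_{p\le z}\min(1,r/p)\le(1+o(1))\frac R\ell\Big(1+\log\frac zR\Big)\le8e^{-30}\log X .
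\]
Thus Lemma \ref{lem:expansion}, with $z$ in place of $y$, provides coefficients with $\sum_n|c(n)|\le X^{1/12}$, supported on $\log n\ll z$. By Lemma \ref{lem:averageGRH}, $\E_Xe^{rZ_z(\chi)}=(1+o(1))e^{K_z(r)}$. Take $\chi$ and $\X$ independent, and set
\[
W=Z_z(\chi)+\sum_{z<p\le y}g_p(\X(p)).
\]
Then $\E\,e^{rW}=(1+o(1))e^{K_y(r)}$, so $W$ satisfies \eqref{eq:hyp}.

By Proposition \ref{prop:short}, Lemma \ref{lem:middle} and \eqref{eq:gp}, we have $|Z(\chi)-W|\le\eta$, with $\eta=28/(A\ell)+O(\ell^{-2})$, outside an event of probability $\varepsilon\ll X^{-1/13}$. Hence \eqref{eq:sandwich} holds with these $\eta$ and $\varepsilon$. We may again assume that $2T_0\le T\le U$. Then $T\le2\ell$, and
\[
|T_\pm-T|\le3\ell\eta=\frac{84}A+O\Big(\frac1\ell\Big)\le1 .
\]
So Proposition \ref{prop:tail} applies at $T_\pm$ and gives
\[
-\log\PP(W>\log T_\pm)=\frac{e^{T-C}}T\big(1+O(T^{-1}+A^{-1})\big).
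\]
Both probabilities are at least $e^{-R/\log R}\ge X^{-1/20}\ge2\varepsilon$, and the theorem follows from \eqref{eq:sandwich}.
\end{proof}

\begin{thebibliography}{DDLL24}

\bibitem[BY10]{BY}
S.~Baier and M.~P. Young, \emph{Mean values with cubic characters}, J. Number Theory \textbf{130} (2010), 879--903.

\bibitem[Cho49]{Cho}
S.~Chowla, \emph{Improvement of a theorem of Linnik and Walfisz}, Proc. London Math. Soc. (2) \textbf{50} (1949), 423--429.

\bibitem[DDLL24]{DDLL}
P.~Darbar, C.~David, M.~Lal\'in, and A.~Lumley, \emph{Asymmetric distribution of extreme values of cubic $L$-functions at $s=1$}, J. Lond. Math. Soc. (2) \textbf{110} (2024), Paper No. e12996. Numbering as in arXiv:2306.13626.

\bibitem[DL18]{DL}
A.~Dahl and Y.~Lamzouri, \emph{The distribution of class numbers in a special family of real quadratic fields}, Trans. Amer. Math. Soc. \textbf{370} (2018), 6331--6356.

\bibitem[DW26]{DW}
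Z.~Dong and R.~Wang, \emph{Note on distribution of $L(1,\chi_d)$}, preprint (2026), arXiv:2612.28820.

\bibitem[Ell69]{Ell}
P.~D.~T.~A. Elliott, \emph{On the size of $L(1,\chi)$}, J. Reine Angew. Math. \textbf{236} (1969), 26--36.

\bibitem[GL21]{GL}
A.~Granville and Y.~Lamzouri, \emph{Large deviations of sums of random variables}, Lith. Math. J. \textbf{61} (2021), 345--372.

\bibitem[GS03]{GS}
A.~Granville and K.~Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem[GS06]{GS06}
A.~Granville and K.~Soundararajan, \emph{Extreme values of $|\zeta(1+it)|$}, The Riemann zeta function and related themes, Ramanujan Math. Soc. Lect. Notes Ser., vol.~2, 2006, pp.~65--80.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, Providence, RI, 2004.

\bibitem[IR90]{IR}
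K.~Ireland and M.~Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Grad. Texts in Math., vol.~84, Springer, New York, 1990.

\bibitem[Lit28]{Lit}
J.~E. Littlewood, \emph{On the class-number of the corpus $P(\sqrt{-k})$}, Proc. London Math. Soc. (2) \textbf{27} (1928), 358--372.

\bibitem[MV99]{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Extreme values of Dirichlet $L$-functions at $1$}, Number theory in progress, Vol.~2, de Gruyter, Berlin, 1999, pp.~1039--1052.

\bibitem[MV07]{MVbook}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory. I. Classical theory}, Cambridge Stud. Adv. Math., vol.~97, Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
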